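\documentclass[12pt]{amsart}
\usepackage[nobysame,abbrev,alphabetic]{amsrefs}
\usepackage{amssymb}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Cor}{cor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Inv}{inv}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{mainthm}{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\nek}{,\ldots,}
\newcommand{\dbQ}{\mathbb{Q}}
\newcommand{\dbZ}{\mathbb{Z}}

\begin{document}

\title[The cup product--restriction property]{A short proof of the cup product--restriction property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a prime, $F$ a field with a primitive $p$-th root of unity, and $L=F(a_1^{1/p}\nek a_r^{1/p})$.
If $F$ is global, or if $p=r=2$, then every $p$-torsion Brauer class of $F$ split by $L$ has the form $\sum_i(a_i)\cup(x_i)$.
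We give a short proof of this theorem.
For global fields we remove the local invariants one at a time, so that no auxiliary place has to be constructed.
For $p=r=2$ a classical norm identity takes the place of the theory of involutions.
\end{abstract}

\maketitle

\section{Introduction}
Throughout this note $p$ is a prime and $F$ is a field with a primitive $p$-th root of unity.
We write $H^i(F)$ for the Galois cohomology of $F$ with coefficients in $\dbZ/p$, and $(a)\in H^1(F)$ for the Kummer class of $a\in F^\times$.

Hopkins and Wickelgren \cite{HW15} discovered that, for $p=2$ and $F$ global, every nonempty triple Massey product of elements of $H^1(F)$ contains $0$.
Min\'a\v c and T\^an extended this to all fields when $p=2$ \cite{MT17}, and to all primes when $F$ is global \cite{MT15}.
The statement is now known for all $p$ and $F$ (\cite{Matzri14}, \cite{EM17}, \cite{MT16}).

Efrat and Matzri \cite{EM15} derived the first three of these results from a stronger property, which involves only cup products.
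Given $a_1\nek a_r\in F^\times$, put
\[
L=F(a_1^{1/p}\nek a_r^{1/p}),\qquad D=\sum_{i=1}^r\,(a_i)\cup H^1(F).
\]
In their terminology, $(a_1)\nek(a_r)$ have the \textsl{cup product--restriction property} if
\begin{equation}
\label{property}
\Ker\bigl(\res\colon H^2(F)\to H^2(L)\bigr)=D.
\end{equation}
Each $(a_i)$ vanishes over $L$, so only the inclusion $\subseteq$ requires proof.
Our purpose is to give a simpler proof of the main theorem of \cite{EM15}:

\begin{mainthm}
Equality (\ref{property}) holds for all $a_1\nek a_r\in F^\times$ in each of the following cases:
\begin{enumerate}
\item[(1)] $F$ is a global field, and $p,r$ are arbitrary;
\item[(2)] $p=r=2$, and $F$ is arbitrary.
\end{enumerate}
\end{mainthm}

For $p=2$, case (1) goes back to Elman, Lam, Tignol and Wadsworth \cite{ELTW83}*{Cor.\ 3.18}, who work with quadratic forms.
For general $p$ it is proved in \cite{EM15}*{\S4}, and it is also contained in earlier work of Nganou \cite{Nganou08}*{Cor.\ 1.14}.
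The last two proofs have the same plan.
They change the generators of $L$ and find an auxiliary place at which all the new generators have full local degree, by a theorem of Artin and Tate in \cite{EM15} and by Chebotarev's theorem in \cite{Nganou08}.
They then distribute the local invariants of the given class among the generators, balance each share at the auxiliary place, and check that the resulting classes have the right sum and the right splitting fields.

Like these proofs, ours uses the Albert--Brauer--Hasse--Noether sequence to produce classes split by cyclic subextensions of $L/F$.
The point which we believe to be new is that the given class already supplies all the places one needs.
If it is nonzero, then it is nonzero at two places.
As a group is never the union of two proper subgroups, a single cyclic subextension has local degree $p$ at both.
Hence, modulo $D$, the invariant at one place can be moved to the other, and induction finishes the proof (\S\ref{global}).
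This removes the auxiliary place, the theorem which provides it, the change of generators, and the distribution of the invariants.

Case (2) is due to Tignol \cite{Tignol81}*{Cor.\ 2.8}.
In \cite{EM15}*{\S5} it is deduced from Albert's theorem on the existence of involutions and from Tignol's decomposition theorem for algebras with involution \cite{Tignol79}*{Th.\ 1}, where the real work is done.
In \S\ref{biquadratic} we prove it directly, with one corestriction and a one-line identity.
Here we claim no new idea, and the argument may well be familiar to specialists.
Corestriction is a standard tool for quartic extensions (see Lam, Leep and Tignol \cite{LLT93}).
The identity is an explicit form, for binary forms, of the norm principle of Elman and Lam \cite{EL76}, and is recorded by Merkurjev and Scavia in \cite{MS22}*{Appendix A}.

Over general fields the restriction $p=r=2$ is needed: (\ref{property}) can fail for $p$ odd and $r=2$ \cite{Tignol87}, and for $p=2$ and $r=3$ \cite{ART79}.

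\section{Cohomological preliminaries}
\label{preliminaries}
Our root of unity identifies $H^1(F)$ with $F^\times/(F^\times)^p$, and $H^2(F)$ with the $p$-torsion of the Brauer group $\Br(F)$.
The restriction of $\alpha\in H^2(F)$ to an extension field $E$ is denoted by $\alpha_E$.
We use three textbook facts, over $F$ as well as over its extensions.

Let $a\in F^\times$ and $E=F(a^{1/p})$.
\begin{enumerate}
\item[(A)]
A class $\alpha\in H^2(F)$ satisfies $\alpha_E=0$ if and only if $\alpha=(a)\cup(x)$ for some $x\in F^\times$.
\item[(B)]
For $x\in F^\times$ one has $(a)\cup(x)=0$ if and only if $x\in N_{E/F}(E^\times)$.
\item[(C)]
For $\alpha\in H^2(F)$, $b\in F^\times$ and $z\in E^\times$, the corestriction from $E$ to $F$ satisfies
\[
\Cor(\alpha_E)=[E:F]\alpha,\qquad \Cor\bigl((b)\cup(z)\bigr)=(b)\cup(N_{E/F}z).
\]
\end{enumerate}
Facts (A) and (B) are the usual description of the Brauer classes split by a cyclic extension \cite{Serre79}*{Ch.\ XIV, \S\S1--2}; they are trivial when $E=F$.
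The second formula in (C) is the projection formula; for both formulas see \cite{NSW08}*{Ch.\ I, \S5}.

\section{Global fields}
\label{global}
Let $F$ be a global field.
For a place $v$ with completion $F_v$ we abbreviate $\alpha_v=\alpha_{F_v}$.
The local invariant $\Inv_v\colon\Br(F_v)\to\dbQ/\dbZ$ is injective, and restriction to a finite extension of $F_v$ multiplies it by the degree (\cite{Serre79}*{Ch.\ XIII, \S3}; the archimedean case is clear).
In particular, an extension of $F_v$ of degree $p$ splits every class in $H^2(F_v)$.
Our only global tool is the Albert--Brauer--Hasse--Noether exact sequence \cite{NSW08}*{Th.\ 8.1.17}
\[
0\to\Br(F)\to\bigoplus_v\Br(F_v)\xrightarrow{\sum\Inv_v}\dbQ/\dbZ\to0,
\]
whose $p$-torsion part is the exact sequence
\begin{equation}
\label{ABHN}
0\to H^2(F)\to\bigoplus_vH^2(F_v)\xrightarrow{\sum\Inv_v}\tfrac1p\dbZ/\dbZ.
\end{equation}

\begin{proof}[Proof of the Main Theorem, case (1)]
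Let $\alpha\in H^2(F)$ satisfy $\alpha_L=0$.
We show that $\alpha\in D$ by induction on the size of the finite set $S(\alpha)=\{v\mid\alpha_v\neq0\}$.
If it is empty, then $\alpha=0$ by (\ref{ABHN}).
Otherwise it contains two distinct places $v,w$, because the invariants of $\alpha$ add up to $0$.

Let $A$ be the subgroup of $F^\times$ generated by $a_1\nek a_r$.
Since $\alpha_L=0$ and $\alpha_v\neq0$, the field $L$ has no $F$-embedding in $F_v$.
So $A\cap(F_v^\times)^p$ is a proper subgroup of $A$, and likewise for $w$.
No group is the union of two proper subgroups, so some $a\in A$ is a $p$-th power neither in $F_v$ nor in $F_w$.
Thus $E=F(a^{1/p})$ has local degree $p$ at both $v$ and $w$.

As $\alpha_w\neq0$, the map $\Inv_w\colon H^2(F_w)\to\frac1p\dbZ/\dbZ$ is onto.
Hence (\ref{ABHN}) gives $\beta\in H^2(F)$ with
\[
\beta_v=\alpha_v,\qquad S(\beta)=\{v,w\}.
\]
By the choice of $E$, the class $\beta_E$ vanishes at every place of $E$, so $\beta_E=0$ by (\ref{ABHN}) for $E$.
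Now (A) and the bilinearity of the cup product give $\beta\in(a)\cup H^1(F)\subseteq D$.
Finally, $(\alpha-\beta)_L=0$ and $S(\alpha-\beta)\subseteq S(\alpha)\setminus\{v\}$.
By induction $\alpha-\beta\in D$, whence $\alpha\in D$.
\end{proof}

\begin{rem}
\rm
The same induction proves Nganou's more general local--global principle \cite{Nganou08}*{Prop.\ 1.11}, for which no roots of unity are needed.
Let $M/F$ be a finite abelian extension of global fields, and let $e_v$ be the exponent of its decomposition group $G_v$ at $v$.
The assertion is that if $\alpha\in\Br(F)$ and $e_v\alpha_v=0$ for all $v$, then $\alpha$ is a sum of classes split by cyclic subextensions of $M/F$.

Indeed, we may assume that $\alpha$ is nonzero and of prime power order.
Choose distinct $v,w\in S(\alpha)$ such that the order $q$ of $\alpha_v$ divides that of $\alpha_w$.
Since $q$ is a prime power dividing $e_v$, the characters of $\mathrm{Gal}(M/F)$ whose order on $G_v$ is not divisible by $q$ form a proper subgroup, and likewise for $w$.
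A character outside both subgroups defines a cyclic subextension whose local degrees at $v$ and $w$ are divisible by $q$.
It splits the class $\beta$ with $\beta_v=\alpha_v$ and $S(\beta)=\{v,w\}$.
Here $\beta_w$ is a multiple of $\alpha_w$, so the induction hypothesis applies to $\alpha-\beta$.
\end{rem}

\section{The case $p=r=2$}
\label{biquadratic}
In this section $p=2$, so $F$ is any field of characteristic $\neq2$.

\begin{proof}[Proof of the Main Theorem, case (2)]
Put $E_i=F(\sqrt{a_i})$, $i=1,2$.
If $L=E_1$ or $L=E_2$, then (A) gives the result.
We therefore assume that $E_1,E_2$ are distinct quadratic extensions of $F$, and denote conjugation in each of them by a bar.

Let $\alpha\in H^2(F)$ satisfy $\alpha_L=0$.
By (A) for $L/E_1$,
\[
\alpha_{E_1}=(a_2)\cup(z)\quad\text{for some }z\in E_1^\times.
\]
It is enough to show that $z$ can be replaced here by some $y\in F^\times$.
For then $E_1$ splits $\alpha-(a_2)\cup(y)$, so this class lies in $(a_1)\cup H^1(F)$ by (A).

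Suppose then that $z\notin F$.
By (C), $(a_2)\cup(z\bar z)=\Cor(\alpha_{E_1})=2\alpha=0$.
So by (B), $z\bar z=u\bar u$ for some $u\in E_2$.
Put $y=z+\bar z+u+\bar u\in F$.
Then
\[
N_{L/E_1}(z+u)=(z+u)(z+\bar u)=z^2+z(u+\bar u)+z\bar z=zy.
\]
Since $z\notin E_2$, we have $z+u\neq0$, and hence $y\neq0$.
By (B) for $L/E_1$ we obtain $(a_2)\cup(zy)=0$ in $H^2(E_1)$, that is, $\alpha_{E_1}=(a_2)\cup(y)$.
\end{proof}

\section{Triple Massey products}
We close with the application for which the Main Theorem was formulated; the argument is that of \cite{EM15}*{Prop.\ 6.2}.
View $\chi_1,\chi_2,\chi_3\in H^1(F)$ as homomorphisms from the absolute Galois group of $F$ to $\dbZ/p$.
The \textsl{triple Massey product} $\langle\chi_1,\chi_2,\chi_3\rangle\subseteq H^2(F)$ consists of the classes of the cocycles
\begin{equation}
\label{Massey}
c\cup\chi_3+\chi_1\cup d,
\end{equation}
where $c,d$ run over the continuous $1$-cochains with $\partial c=\chi_1\cup\chi_2$ and $\partial d=\chi_2\cup\chi_3$.

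\begin{cor}
Assume that $F$ is global or that $p=2$.
Then $\langle\chi_1,\chi_2,\chi_3\rangle$ is either empty or contains $0$.
\end{cor}
\begin{proof}
A cocycle (\ref{Massey}) restricts to zero on $\Ker(\chi_1)\cap\Ker(\chi_3)$.
By the Main Theorem with $r=2$ and the anti-commutativity of the cup product, its class equals $\varphi\cup\chi_3+\chi_1\cup\psi$ for some $\varphi,\psi\in H^1(F)$.
The cochains $c-\varphi$ and $d-\psi$ then give the class $0$.
\end{proof}

\end{document}
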